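# Deciding Parameterized Correctness of Forgetful Round-Based Distributed Algorithms via Reduction to Presburger Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertrand, Ghorpade and Rubin reduce parameterized verification of asynchronous round-based algorithms to LTL model checking of finite-counter systems, which is undecidable. We strengthen their theorem in two ways. First, under weaker hypotheses and for a richer logic, we construct a finite-counter system that performs a whole round in one transition. Second, as our main result, we obtain a decision procedure for *forgetful* algorithms, a syntactic class that includes the consensus algorithms of Ben-Or and Bracha. Neither the number of processes nor the number of rounds is bounded. For this class, the parameter values that violate a specification form an effectively Presburger-definable set, and verification is coNEXP-complete. We also show that undecidability returns with one bit of memory between rounds, with parametric cumulative bounds, or with upper bounds on sums of received messages.

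## 1 Introduction

In an asynchronous round-based algorithm, $n$ identical processes pass through an unbounded sequence of rounds. They broadcast messages tagged with their round number, and they move when the messages they have received satisfy a threshold guard. Parameterized verification asks whether the algorithm is correct for all parameter values that meet a resilience condition, such as $n>3t$.

Bertrand, Ghorpade and Rubin [1] model these algorithms by process templates and specify them in history state-count logic (HSCL). Their main theorem is a sound and complete reduction to LTL model checking of finite-counter systems. It assumes a monotonicity condition on guards, and the resulting system can need a number of steps proportional to $n$ for one round. Since the target problem is undecidable, the reduction does not guarantee an answer.

We improve this theorem as follows.

1. **A stronger general reduction (Theorem 8).** We drop one of the three conditions on templates and weaken the monotonicity condition. We also extend HSCL by full LTL over rounds, which can express fairness. Each round takes one transition, whatever the value of $n$.
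2. **A decidable target (Theorem 12).** Call a template forgetful if processes of the same role have the same options when they leave a round. For these templates we reduce verification to existential Presburger arithmetic and prove it coNEXP-complete. The admissible formulas include all five correctness properties of [1].
3. **Limits (Theorem 4).** Relaxing the restriction on guards, on memory, or on cumulative thresholds makes the problem undecidable. For guards this happens within a single round.

**Brief Overview.** §2 defines the model, the logic and the problems, and states the undecidability results. §3.1 gives three steps that lead to a finite-counter system. §3.2 gives two further steps for forgetful templates. §4 treats the consensus algorithms, and §5 concludes. The appendices contain the proofs.

**Related Work.** The closest work is [1], whose model we use. Our first three steps build on known techniques. Step 1 is the communication-closure argument of [2, 3], also used in [1]. Step 2 extends the elimination of receive counters in [4, 1] to some non-monotone guards. Step 3 adapts the acceleration of threshold automata [5], in the flow-equation form of Balasubramanian, Esparza and Lazić [6].

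For unboundedly many asynchronous rounds, earlier methods use round invariants [7], an incomplete abstraction to guard automata [8], or semi-decision procedures [9]. Eichler and Jacobs [10] obtain decidability for threshold automata with synchronous actions when the number of such actions is statically bounded. The menus of our Step 4 resemble the guard valuations of [8]. What is new is that rounds with equal menus can be spliced exactly.

Reachability is undecidable for synchronous threshold automata, although a subclass has bounded diameter [11]. Cutoffs and characterizations are known for the consensus specification in fragments of the Heard-Of model [12, 13]. Our result allows asynchronous interaction inside a round, linear guards over several parameters, and temporal specifications. We borrow the word "forgetful" from Lewko and Lewko [14], who use a related restriction to prove running-time lower bounds.

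## 2 Modeling Round-Based Algorithms

### 2.1 Process Templates

Variables range over $\mathbb N$. A *linear formula* is a Boolean combination of linear inequalities whose integer coefficients are written in binary. Vectors are compared componentwise, and $|e|$ is the sum of the entries of $e$.

A *template* $\mathcal T$ consists of:

- a finite set $\mathsf P$ of parameters, including $n$, and a linear resilience condition $\mathsf{rc}$;
- a finite set $\mathcal L$ of locations, with initial locations $\mathcal I\subseteq\mathcal L$;
- a finite set $\mathcal M$ of message types and a map $\mathsf{Bcast}:\mathcal L\to\mathcal M\cup\{\bot\}$;
- finitely many rules $\rho$, each with locations $\rho.\mathsf{from}$ and $\rho.\mathsf{to}$, a type in $\{0,\dots,b\}$, and a linear guard over $\mathcal M\cup\mathsf P$.

The jump bound $b\ge1$ is written in unary. Rules of type $0$ are *local*, and the others are *jumps*. Let $B:\mathbb N^{\mathcal L}\to\mathbb N^{\mathcal M}$ be the linear map that sends each location to its broadcast, reading $\bot$ as zero.

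We use the semantics of [1, §2]. Given a valuation $\nu\models\mathsf{rc}$, there are $n$ processes. They start in initial locations in round $0$, and no message has been sent. At any time a process may receive a broadcast message that it has not yet received. A process at $\rho.\mathsf{from}$ in round $r$ may take $\rho$ if its vector of received round-$r$ messages satisfies the guard. It then enters $\rho.\mathsf{to}$ in round $r+\rho.\mathsf{type}$ and broadcasts $\mathsf{Bcast}(\rho.\mathsf{to})$ with that tag.

Executions are finite or infinite and need not be maximal. For an execution, $\kappa_r(\ell)$ counts the moves into location $\ell$ of round $r$, and $y_r(\rho)$ counts the uses of $\rho$ from round $r$.

Write $\rho\prec\rho'$ if $\rho$ is local and zero or more local rules lead from $\rho.\mathsf{to}$ to $\rho'.\mathsf{from}$. A formula is *monotone* in a variable if increasing that variable preserves its truth. Three conditions are imposed in [1]:

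1. The local rules form an acyclic graph.
2. No local rule enters an initial location.
3. If $\rho\prec\rho'$, the guard of $\rho'$ is monotone in the message variables of the guard of $\rho$.

We always assume Condition 1. We drop Condition 2 and weaken Condition 3.

**Definition 1 (Cap-monotone templates).** A *cap* is an inequality $a\cdot m\le\theta$, where $a\ge1$, $m\in\mathcal M$, and $\theta$ is a linear term over $\mathsf P$. A template is *cap-monotone* if each guard is given as $h_\rho\wedge\bigwedge U_\rho$, where $U_\rho$ is a set of caps, and $h_{\rho'}$ is monotone in the message variables of $h_\rho$ whenever $\rho\prec\rho'$.

Condition 3 is the case where every $U_\rho$ is empty. The extension is strict. For example, a process may now wait for $m_0+m_1\ge n-t$ and test $2m_0\le n\wedge 2m_1\le n$ in a later step of the same round.

Let $E$ be the set of targets of jumps, and let $\mathcal L^+$ be the set of locations reachable from $E$. Only these locations can be occupied after round $0$. A *role* is a connected component of the rule graph on $\mathcal L^+$, ignoring directions. Typical roles are "correct" and "Byzantine".

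**Definition 2 (Forgetful templates).** A cap-monotone template is *forgetful* if:

- **(F1)** every jump $\rho$ has type $1$ and $U_\rho=\emptyset$;
- **(F2)** if two locations of one role both have outgoing jumps, these jumps form the same set of pairs (guard, target).

Processes may use memory freely inside a round, and they may halt. Jump guards may still contain upper bounds inside $h_\rho$. The voting template of [1, Fig. 2] is forgetful.

Finally, we replace each initial location, as a starting point, by a fresh copy with the same outgoing rules, no incoming rule and no broadcast. This preserves both definitions and the counts $\kappa_r$ of all original locations. For a copy, $\kappa_0$ denotes the number of processes that start there. We assume this normal form from now on.

### 2.2 Round Temporal Logic

**Definition 3 (RLTL).** A *round atom* is a linear formula over $\mathsf P$ and the variables $\kappa(\ell)$ and $y(\rho)$. A *cumulative atom* has the form
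$$\textstyle\sum_r c\cdot\kappa_r\le\theta,$$
where $c\in\mathbb N^{\mathcal L}$ and $\theta$ is a linear term over $\mathsf P$. An RLTL formula is built with $\neg,\wedge,\vee$ from cumulative atoms and from LTL formulas over round atoms. The LTL formulas are evaluated on the sequence $(\kappa_r,y_r)_{r\ge0}$.

A formula is *simple* if it mentions $y(\rho)$ for no jump $\rho$, and every cumulative atom under an even number of negations has a constant threshold.

HSCL is the fragment whose LTL formulas all have the form $\mathbf G(c\cdot\kappa\le\theta)$. The five properties of [1, Fig. 3] are simple. Agreement, validity and leader uniqueness contain no cumulative atom. Writing $D$ for the cumulative number of decisions and $N_c$ for the number of correct processes, termination is $\neg(D\le N_c-1)$. Restricted termination is $(D\le0)\vee\neg(D\le N_c-1)$.

Since executions need not be maximal, liveness requires assumptions, which we write into the formula. Call an execution *fair* if every message reaches every process and no process stays in place forever with a permanently enabled rule. The count sequences of fair executions are exactly the count sequences of executions that satisfy
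$$\mathsf{Fair}:=\mathbf G\bigwedge_\rho\Big(\kappa(\rho.\mathsf{from})>\sum_{\rho':\,\rho'.\mathsf{from}=\rho.\mathsf{from}}y(\rho')\ \to\ \neg\,\rho.\mathsf{guard}(B\kappa)\Big)$$
(App. B.1). This formula is not simple in general. The progress assumption used in §4 is simple.

### 2.3 Verification Problems

Write $\mathcal T,\nu\models\varphi$ if all executions for $\nu$ satisfy $\varphi$. *Fixed-instance verification* asks this for one $\nu$, given in binary. *Parameterized verification* asks it for all $\nu\models\mathsf{rc}$.

| Problem | Templates | Formulas | Result | Ref. |
|---|---|---|---|---|
| Parameterized | Conditions 1–3 | HSCL | finite-counter system | [1] |
| Parameterized | cap-monotone | RLTL | finite-counter system, one step per round | Thm. 8 |
| Fixed-instance | Conditions 1, 3 | RLTL | PSPACE-complete | Cor. 9 |
| Parameterized | forgetful | simple RLTL | Presburger formula; coNEXP-complete | Thm. 12 |

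The general parameterized problem is undecidable [1, 11]. The next theorem shows that this remains so just outside the last row. Let $\mathsf{Safe}$ be the formula $\mathbf G(\kappa(\mathsf{err})\le0)$.

**Theorem 4.** *Parameterized verification is undecidable in each of the following cases.*

*(a) The formula is $\mathsf{Safe}$ and the template has no jumps. Its guards are conjunctions of lower and upper bounds on sums of at most two message variables.*

*(b) The formula is $\mathsf{Safe}$, all rules have type $1$, and only two different nonempty sets of pairs (guard, target) occur at the locations of $\mathcal L^+$.*

*(c) The template is forgetful and the formula is an arbitrary HSCL formula.*

The proof is in App. A. The idea of (a) is that a process can store a number in its count of received messages. It can then relate its position in one sequence of broadcasts to its position in another. Summing this relation over all processes produces a product of two parameters.

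## 3 Reductions

Each step below holds for every admissible valuation $\nu$, which we leave implicit.

### 3.1 Reductions for Cap-Monotone Templates

#### Step 1. Round Decomposition

A round can be studied alone once we know who enters it. Let $e\in\mathbb N^{\mathcal L}$ with $|e|\le n$. A *schedule* from $e$ starts with $e(\ell)$ processes at each location $\ell$ and with network vector $N=Be$.

In each step, one process takes a rule from its location, using a vector $R\le N$ that satisfies the guard. The vectors used by one process must be nondecreasing. A local rule moves the process and adds its broadcast to $N$. A jump removes the process.

A *round* is a pair $w=(e,y)$ such that some schedule from $e$ uses each rule $\rho$ exactly $y(\rho)$ times. Put
$$\kappa(w)=e+\sum_{\rho\text{ local}}y(\rho)\,\mathbf 1_{\rho.\mathsf{to}},\qquad \mathsf{out}_d(w)=\sum_{\rho.\mathsf{type}=d}y(\rho)\,\mathbf 1_{\rho.\mathsf{to}}\quad(d\ge1).$$
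A *run* is an infinite sequence of rounds $w_r=(e_r,y_r)$ in which $e_0$ places $n$ processes on $\mathcal I$ and
$$e_r=\sum_{d=1}^{\min(b,r)}\mathsf{out}_d(w_{r-d})\qquad(r\ge1).$$

**Proposition 5.** *The sequences $(\kappa_r,y_r)_r$ of executions are exactly the sequences $(\kappa(w_r),y_r)_r$ of runs.*

#### Step 2. Receive Elimination

The vectors used by one process depend on each other, because they must increase. They can be chosen independently if each of them respects the caps that the process will meet later in the round.

**Proposition 6.** *Let $\rho_1,\dots,\rho_s$ be a path of rules in a cap-monotone template, all local except possibly the last. Let $N_1\le\dots\le N_s$. The following are equivalent.*

*(i) There are $R_1\le\dots\le R_s$ such that $R_j\le N_j$ and $R_j\models\rho_j.\mathsf{guard}$ for each $j$.*

*(ii) For each $j$, some $W_j\le N_j$ satisfies $h_{\rho_j}$ and all caps in $U_{\rho_j}\cup\dots\cup U_{\rho_s}$.*

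#### Step 3. Round Acceleration

Each condition in (ii) stays true as the network grows. A schedule therefore splits into a number of phases that is independent of $n$, and each phase is a flow in an acyclic graph. Let $k$ be the number of distinct caps in $\bigcup_\rho U_\rho$. Under Condition 3 we have $k=0$.

**Proposition 7.** *For a cap-monotone template, one can compute in time $2^{O(k)}\mathrm{poly}(|\mathcal T|)$ an existential Presburger formula $\mathsf{Round}(\mathsf P,e,y)$ that holds exactly when $(e,y)$ is a round. Its witnesses can be chosen at most $|\mathcal L|\,n$.*

A *finite-counter system* has finitely many counters over $\mathbb N$, and its states, initial states and transitions are defined by linear formulas. Storing one round in each state gives the general reduction.

**Theorem 8.** *Given a cap-monotone template $\mathcal T$ and an RLTL formula $\varphi$, one can compute in time $2^{O(k)}\mathrm{poly}(|\mathcal T|+|\varphi|)$ a finite-counter system $\mathcal C$ and an LTL formula $\widehat\varphi$ with the following properties.*

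1. *For each $\nu\models\mathsf{rc}$, we have $\mathcal T,\nu\models\varphi$ iff all infinite paths of $\mathcal C$ with parameter values $\nu$ satisfy $\widehat\varphi$.*
2. *Each transition performs one round, and no reachable state is a deadlock.*
3. *In reachable states, each counter other than a parameter is at most $|\mathcal L|\,n$ or at most $\theta+1$ for a cumulative threshold $\theta$ of $\varphi$.*

**Corollary 9.** *Under Conditions 1 and 3, fixed-instance verification is PSPACE-complete, both for HSCL and for RLTL.*

### 3.2 Further Reductions for Forgetful Templates

Let $\mathcal T$ be forgetful and let $\varphi$ be simple. We write $\mathsf{out}$ for $\mathsf{out}_1$.

#### Step 4. Redirection

For a vector $e$ supported on $\mathcal L^+$, let $\|e\|$ list the number of processes in each role. For a round $w=(e,y)$ with such an entry vector, define its *menu* by
$$\mathsf{menu}(w)=\{\rho.\mathsf{to}\ :\ \rho\text{ is a jump from }\mathcal L^+\text{ and some }W\le B\kappa(w)\text{ satisfies }\rho.\mathsf{guard}\}\subseteq E.$$
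A jump that is taken has such a witness $W$, and no process changes its role. Hence
$$\operatorname{supp}\mathsf{out}(w)\subseteq\mathsf{menu}(w),\qquad\|\mathsf{out}(w)\|\le\|e\|.\tag{1}$$
Conversely, the departing processes can be spread over the menu in any way that respects roles, and any of them can be left behind.

**Proposition 10.** *Let $w$ be as above. Suppose that $\operatorname{supp}e'\subseteq\mathsf{menu}(w)$ and $\|e'\|\le\|\mathsf{out}(w)\|$. Then some round $w'$ has the same entry vector and local rule counts as $w$, and $\mathsf{out}(w')=e'$.*

We call this *redirecting $w$ to $e'$*. It preserves $\kappa$, the menu, and the truth of every round atom of $\varphi$.

#### Step 5. Round Cutoff

Since $\varphi$ is simple, $\neg\varphi$ is equivalent to a disjunction of at most exponentially many *clauses*
$$\psi\ \wedge\ \bigwedge_i\Big(\sum_r c_i\cdot\kappa_r\le\theta_i\Big)\ \wedge\ \bigwedge_j\Big(\sum_r c'_j\cdot\kappa_r\ge a_j\Big),$$
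where $\psi$ is an LTL formula and the $a_j\in\mathbb N$ are constants. Fix a clause. The formula $\psi$ has a Büchi automaton, computable in exponential time, whose state set $Q$ has size $2^{O(|\psi|)}$ [15].

A *lasso* for the clause consists of indices $1\le u<v$ and rounds $w_0,\dots,w_v$ such that:

- **(L1)** $e_0$ places $n$ processes on $\mathcal I$, $\mathsf{out}(w_r)=e_{r+1}$ for $r<v$, and $\mathsf{out}(w_v)=e_{u+1}$;
- **(L2)** some computation of the automaton on $w_0\cdots w_v$ is in the same accepting state after $w_u$ and after $w_v$;
- **(L3)** the sums over $r\le u$ satisfy all cumulative constraints of the clause, and $c_i\cdot\kappa(w_r)=0$ for all $i$ and all $u<r\le v$.

Redirection lets us delete the rounds between two occurrences of one menu. This gives a bound that does not depend on the parameters:
$$K=2^{|E|}\cdot|Q|\cdot\prod_j(a_j+1).$$

**Proposition 11.** *For every $\nu$, some run satisfies the clause iff the clause has a lasso with $v\le2K$.*

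We use the following fact. Satisfiability of existential Presburger formulas is in NP, and a satisfiable formula has a solution of polynomial bit length [16].

**Theorem 12.** *Given a forgetful template $\mathcal T$ and a simple formula $\varphi$, one can compute in exponential time an existential Presburger formula $\mathsf{Bad}(\mathsf P)$ such that*
$$\nu\models\mathsf{Bad}\quad\Longleftrightarrow\quad\nu\models\mathsf{rc}\ \text{ and }\ \mathcal T,\nu\not\models\varphi.$$
*If $\varphi$ fails, it fails for parameter values that are at most doubly exponential in the input size. Parameterized verification is coNEXP-complete. It is coNEXP-hard already for $\mathsf{Safe}$ and templates without local rules.*

*Proof.* Fix a clause and indices $u<v\le2K$. We express (L1)–(L3) using $v+1$ copies of $\mathsf{Round}$ and one integer variable per position for the automaton state. The transition relation of the automaton is written as a disjunction.

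Let $\mathsf{Bad}$ be the conjunction of $\mathsf{rc}$ with the disjunction of these formulas over all clauses and indices. It is correct by Propositions 5, 7 and 11. The number of clauses, the bound $K$, the automata and $\mathsf{Round}$ are each at most exponential in size, and hence so is $\mathsf{Bad}$. The fact above gives the parameter bound and membership in coNEXP. Hardness is proved in App. C. ∎

Taking $\mathsf{rc}=\mathit{true}$, the formula $\neg\mathsf{Bad}$ is the weakest resilience condition under which $\varphi$ holds. This condition is therefore computable.

## 4 Case Studies

We show how the three consensus algorithms studied in [1] can be written as forgetful templates. As in [1], coin tosses become nondeterministic choices. The templates are our own, and we report no experiments.

**Ben-Or with crashes [17].** For $v\in\{0,1\}$, the locations $s_v$ and $d_v$ broadcast the vote $m_v$. Entering $d_v$ records a decision for $v$. The locations $\ell_0,\ell_1,\ell_?$ broadcast the proposals $p_0,p_1,p_?$. Let $Q_m$ be $m_0+m_1\ge n-t$, and let $Q_p$ be $p_0+p_1+p_?\ge n-t$.

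| From | To | Type | Guard |
|---|---|---|---|
| $\mathsf{init}$ | $s_v$ | 1 | true |
| $s_0,s_1,d_0,d_1$ | $\ell_v$ | 0 | $Q_m\wedge2m_v>n$ |
| $s_0,s_1,d_0,d_1$ | $\ell_?$ | 0 | $Q_m\wedge2m_0\le n\wedge2m_1\le n$ |
| $\ell_0,\ell_1,\ell_?$ | $d_v$ | 1 | $Q_p\wedge p_v>t$ |
| $\ell_0,\ell_1,\ell_?$ | $s_v$ | 1 | $Q_p\wedge(1\le p_v\le t\ \vee\ p_0+p_1=0)$ |

Successive steps read disjoint message types, so Condition 3 holds. The last two rows give (F2). For agreement we have $|E|=4$ and can take $|Q|=4$, so $K=64$ for all $n$ and $t$.

Liveness under a progress assumption is also decidable. Let $S=\kappa(s_0)+\kappa(s_1)$ and $D=\kappa(d_0)+\kappa(d_1)$. The simple formula
$$\mathbf{XG}(S+D\ge n-t)\ \to\ \mathbf G\big(D>0\to\mathbf F(S=0)\big)$$
says that, if at most $t$ processes stop, one decision leads to a round in which all remaining processes decide.

**Ben-Or and Bracha with Byzantine faults [17, 18].** Ben-Or's Byzantine algorithm has the same shape with other thresholds. For Bracha's algorithm, one template round consists of its three communication steps, which read disjoint message types. The second step consults the process's previous value, which is allowed inside a round. The third step chooses the next value from the received messages and the coin alone, which gives (F2).

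Faulty processes form a second role. They walk through an acyclic graph of broadcasting locations, each of which has an unguarded jump to a common entry location $f$. The simple assumption $\mathbf G(\kappa(f)\le t)$ bounds their number.

The Raft model of [1] has jump bound $2$. It falls under Theorem 8 but not under Theorem 12.

## 5 Conclusion

For cap-monotone templates, a whole asynchronous round is Presburger-definable. If processes also forget their state between rounds, unboundedly many rounds reduce to a bounded lasso, and parameterized verification becomes decidable.

Theorem 12 does not cover longer jumps, the full fairness formula, or almost-sure termination. Finding decidable classes with these features remains open.

## A Details on Section 2

It is undecidable whether a finite system of linear equations and product equations $s=uv$ has a solution in $\mathbb N$ [19]. In parts (a) and (c), the unknowns are parameters other than $n$, and the linear equations are part of $\mathsf{rc}$. Every template below has one initial location, $\mathsf{init}$.

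### A.1 Proof of Theorem 4(a)

For each equation $s=uv$ and each sign $\varepsilon\in\{1,-1\}$, we build a gadget with its own message types $x,\bar x,c,d$. The gadget has two branches:

- a *long* branch, with quota $v$ and offset $\delta=\varepsilon u$;
- a *short* branch, with quota $s$ and offset $\delta=-\varepsilon$.

Put $H=v+s$. Each branch is a chain of five local rules from $\mathsf{init}$ through fresh locations.

| Rule | Guard | Broadcast |
|---|---|---|
| 1 | true | $x$ |
| 2 | true | $\bar x$ |
| 3 | $c+x\ge H-1+\delta$ | $c$ |
| 4 | $x+\bar x\le H\ \wedge\ d+\bar x\ge H$ | $d$ |
| 5 | true | a "done" message private to the branch |

A local rule from $\mathsf{init}$ to $\mathsf{err}$ requires at least the quota of "done" messages from every branch. The resilience condition sets $n$ to one plus the sum of all quotas. We show that $\mathsf{err}$ is reachable iff all product equations hold.

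Suppose $\mathsf{err}$ is reached. The process that reaches it uses no branch, and every other process uses at most one. So each branch is used by exactly its quota of processes, and all of them finish it.

Fix a gadget and one of its $H$ processes. Let $i$ be the number of $c$-messages sent before its own, and let $j$ be the corresponding number for $d$. Let $R\le R'$ be its received vectors at rules 3 and 4. Then
$$j\ \ge\ R'(d)\ \ge\ H-R'(\bar x)\ \ge\ R'(x)\ \ge\ R(x)\ \ge\ H-1+\delta-R(c)\ \ge\ H-1+\delta-i.$$
Over the processes of the gadget, both $i$ and $j$ take each value in $\{0,\dots,H-1\}$ once. Summing $i+j\ge H-1+\delta$ gives
$$H(H-1)\ \ge\ H(H-1)+\varepsilon(uv-s).$$
The two signs together give $s=uv$.

Conversely, suppose $s=uv$, so that $H=v(u+1)$. Split $\{0,\dots,H-1\}$ into $v$ intervals of length $u+1$. Let $\pi$ be the permutation that shifts each interval cyclically by $\varepsilon$. Then $i-\pi(i)=\varepsilon u$ at the $v$ indices that wrap around, and $i-\pi(i)=-\varepsilon$ at the other $s$ indices.

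Take one process for each index $i$. Send it along the long branch if $i$ wraps around, and along the short branch otherwise. Put $j=H-1-\pi(i)$, so that $i+j=H-1+\delta$. Schedule the gadget as follows.

1. All $H$ processes take rules 1 and 2.
2. In increasing order of $i$, each receives $i$ copies of $c$ and $j$ copies of $x$, and takes rule 3.
3. In increasing order of $j$, each also receives $j$ copies of $d$ and $H-j$ copies of $\bar x$, and takes rules 4 and 5.

The required messages are available and all guards hold. Once every gadget has finished, the remaining process enters $\mathsf{err}$. ∎

The relation $s=uv$ is not Presburger-definable. So this proof also shows that Proposition 7 fails if caps may bound a sum of two variables.

### A.2 Proof of Theorem 4(b)

We reduce from halting of two-counter machines, storing both counters in one number $x=2^{c_1}3^{c_2}$ [20]. A command $\gamma$ on the counter with prime $p$ gives a linear formula $\mathsf{Step}_\gamma(x,x',z)$:

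- $x'=px$ for an increment;
- $x=px'$ for a decrement;
- $x'=x\wedge pz<x<pz+p$ for a zero test.

Add a start command that ends in the initial state and has the formula $x'=1$.

Besides $\mathsf{init}$ and $\mathsf{err}$, the locations are tuples $(\gamma,i,i',i'')$ of a command and three bits. Each broadcasts its own message type. The formula $\mathsf{OK}_\gamma$ says that $n$ messages from $\gamma$-locations have been received and that $\mathsf{Step}_\gamma(x,x',z)$ holds. Here $x,x',z$ count those messages whose first, second and third bit, respectively, is $1$.

Let $\mathsf{rc}$ be $n\ge1$. There are unguarded jumps from $\mathsf{init}$ to all locations of the start command. From $(\gamma,i,i',i'')$ there are two kinds of jumps:

- to each $(\gamma',i',j',j'')$, for a command $\gamma'$ of the machine, guarded by the disjunction of $\mathsf{OK}_\eta$ over the commands $\eta$ that end where $\gamma'$ starts;
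- to $\mathsf{err}$, guarded by the disjunction of $\mathsf{OK}_\eta$ over the commands $\eta$ that end in the halting state.

This set of jumps depends only on the bit $i'$.

Suppose $\mathsf{err}$ is entered in round $r+1$. Each round $h\in\{1,\dots,r\}$ is left by some process, whose vector satisfies some $\mathsf{OK}_{\gamma_h}$. A process sends at most one message per round. Hence all $n$ processes visit $\gamma_h$-locations in round $h$, and this vector contains all their messages.

The jumps copy the second bit to the first, so $x$ in round $h+1$ equals $x'$ in round $h$. Their guards force $\gamma_{h+1}$ to follow $\gamma_h$. Thus $\gamma_1,\dots,\gamma_r$ describes a halting computation.

Conversely, given a halting computation, let $n$ be its largest value of $x$. In each round, deliver all messages and choose the new bits to match the next step of the computation. ∎

### A.3 Proof of Theorem 4(c)

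Let the product equations be $s_j=u_jv_j$, and require $n\ge1$. Take locations $\mathsf{idle}$, $A_j$ and $C_j$, each broadcasting a message of the same name, and a location $\mathsf{end}$ without outgoing rules.

There is an unguarded jump from $\mathsf{init}$ to $\mathsf{idle}$. Each of the locations $\mathsf{idle},A_j,C_j$ has a jump to each of these locations and to $\mathsf{end}$. All these jumps have the guard
$$\mathsf{idle}+\sum_j(A_j+C_j)=n\ \wedge\ \bigwedge_j\big(A_j=C_j=0\ \vee\ (A_j=u_j\wedge C_j=1)\big).$$
The template is forgetful. Let $\varphi$ be the negation of
$$\sum_r\kappa_r(\mathsf{end})=n\ \wedge\ \bigwedge_j\Big(\sum_r\kappa_r(A_j)=s_j\ \wedge\ \sum_r\kappa_r(C_j)=v_j\Big).$$
Each equality is a Boolean combination of cumulative atoms, so $\varphi$ is in HSCL.

If $\varphi$ is violated, all processes reach $\mathsf{end}$. Every round with a visit to $A_j$ or $C_j$ is therefore left by some process, which has received all $n$ messages of that round. Hence $\kappa_r(A_j)=u_j\kappa_r(C_j)$ for every $r$. Summing over $r$ gives $s_j=u_jv_j$.

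Conversely, given a solution, take $n>\max_j u_j$. For each $j$, spend $v_j$ rounds with $u_j$ processes in $A_j$, one in $C_j$ and the rest idle. Then move all processes to $\mathsf{end}$. ∎

## B Details on Section 3

### B.1 Proof of Proposition 5

Given an execution, let $e_r$ count the processes that enter round $r$, by entry location. List the moves taken from round $r$ in their original order, each with the round-$r$ vector of the moving process. The list is finite by Condition 1.

At each listed move, the messages sent with tag $r$ are bounded by $Be_r$ plus the broadcasts of the earlier local moves in the list. So the list is a schedule from $e_r$, and these rounds form a run with the required counts.

Conversely, given a run, execute schedules for $w_0,w_1,\dots$ in turn. When the schedule for $w_r$ starts, all jumps into round $r$ have occurred. The processes in round $r$ are given by $e_r$, and the messages with tag $r$ are $Be_r$. For $r=0$ this uses the normal form. None of these messages has been received yet. Before each step, deliver the messages needed to reach its vector $R$. This is possible because $R\le N$ and the vectors of each process are nondecreasing. ∎

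*The formula $\mathsf{Fair}$.* The number of processes that stay forever at $\ell$ in round $r$ is $\kappa_r(\ell)-\sum_{\rho.\mathsf{from}=\ell}y_r(\rho)$. In a fair execution they eventually hold the vector $B\kappa_r$, so $\mathsf{Fair}$ holds. Conversely, suppose a run satisfies $\mathsf{Fair}$. In the construction above, deliver all remaining round-$r$ messages after the schedule for $w_r$. The resulting execution is fair.

### B.2 Proof of Proposition 6

Assume (i), and take $W_j=R_j$. For $i\ge j$, the vector $R_i\ge R_j$ satisfies $U_{\rho_i}$. Caps are downward closed, so $R_j$ satisfies $U_{\rho_i}$ too.

Assume (ii). Set to zero every coordinate of $W_j$ that does not occur in $h_{\rho_j}$. This preserves (ii). Let $R_j$ be the componentwise maximum of $W_1,\dots,W_j$. These vectors are nondecreasing, and $R_j\le N_j$.

Each $W_i$ with $i\le j$ satisfies $U_{\rho_j}$. A cap involves only one message variable, so $R_j$ also satisfies $U_{\rho_j}$. Finally, $R_j$ exceeds $W_j$ only in variables of some $h_{\rho_i}$ with $i<j$. Since $\rho_i\prec\rho_j$, the formula $h_{\rho_j}$ is monotone in these variables. Hence $R_j\models h_{\rho_j}$. ∎

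### B.3 Proof of Proposition 7

Build a graph whose nodes are a sink and all pairs $(\ell,V)$, where $V$ is a subset of the $k$ caps. Its edges are as follows.

- A local rule $\rho$ gives an edge from $(\rho.\mathsf{from},V)$ to $(\rho.\mathsf{to},V')$ whenever $V\supseteq U_\rho\cup V'$.
- A jump $\rho$ gives an edge from $(\rho.\mathsf{from},V)$ to the sink whenever $V\supseteq U_\rho$.

The graph is acyclic, and its number $\Delta$ of edges is at most $4^k$ times the number of rules. Call such an edge *open at $N$* if some $W\le N$ satisfies $h_\rho\wedge\bigwedge V$. An open edge stays open as $N$ grows.

For each $\ell$, place $e(\ell)$ tokens on nodes of the form $(\ell,V)$, and start with $N=Be$. Move tokens along open edges, updating $N$ as in a schedule. By Proposition 6, the rule counts obtainable in this way are exactly those of schedules from $e$. Indeed, a process with path $\rho_1,\dots,\rho_s$ gives a token that uses the sets $V_j=U_{\rho_j}\cup\dots\cup U_{\rho_s}$. Conversely, the sets along any token path contain these unions.

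The formula $\mathsf{Round}$ asserts $|e|\le n$ and the existence of token vectors $x_0,\dots,x_{\Delta+1}$, network vectors $N_0,\dots,N_{\Delta+1}$ and edge counts $f_1,\dots,f_{\Delta+1}$, all nonnegative, such that:

1. $x_0$ is a placement of $e$, and $N_0=Be$;
2. $x_i$ equals $x_{i-1}$ plus the inflow of $f_i$ minus its outflow;
3. $N_i$ equals $N_{i-1}$ plus the broadcasts of the local edges counted by $f_i$;
4. every edge with a positive count in $f_i$ is open at $N_{i-1}$;
5. $y(\rho)$ is the total count of the edges of $\rho$.

Item 4 uses one witness vector for each edge and each $i$. So the formula is existential and has the stated size.

Given a sequence of token moves, cut it after each move that opens a new edge. This gives at most $\Delta+1$ phases, each of which uses only edges that are open at its start. Padding with empty phases gives a solution. Each process broadcasts at most $|\mathcal L|$ times in a round, so all values can be chosen at most $|\mathcal L|\,n$.

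Given a solution, execute each $f_i$ by treating the nodes in topological order. When a node is treated, all its inflow has arrived. Since $x_i\ge0$, it holds enough tokens for its outflow. All edges used are open, by item 4. ∎

### B.4 Proof of Theorem 8

The counters are:

- the parameters;
- a pair $w=(e,y)$ and the quantified variables of $\mathsf{Round}$;
- vectors $\mathsf{arr}_1,\dots,\mathsf{arr}_b$ of pending arrivals;
- one counter $z$ for each cumulative atom $\sum_r c\cdot\kappa_r\le\theta$.

Put $\theta^+=\max(0,\theta+1)$ and $\mathsf{arr}_{b+1}=0$. States satisfy $\mathsf{rc}$ and the quantifier-free part of $\mathsf{Round}$, with witnesses at most $|\mathcal L|\,n$. In an initial state, $e$ places $n$ processes on $\mathcal I$, and
$$\mathsf{arr}_d=\mathsf{out}_d(w),\qquad z=\min(\theta^+,\,c\cdot\kappa(w)).$$
A transition keeps the parameters and satisfies
$$e'=\mathsf{arr}_1,\qquad\mathsf{arr}'_d=\mathsf{arr}_{d+1}+\mathsf{out}_d(w'),\qquad z'=\min(\theta^+,\,z+c\cdot\kappa(w')).$$

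By induction, $\mathsf{arr}_d=\sum_{i=0}^{r}\mathsf{out}_{d+i}(w_{r-i})$ in state $r$, and $\sum_d|\mathsf{arr}_d|\le n$. Hence the infinite paths project exactly onto the runs. The pair $(\mathsf{arr}_1,0)$ is always a round, so there is no deadlock. The bounds on the counters follow from the construction.

In state $r$, we have $z\le\theta$ iff the partial sum up to round $r$ is at most $\theta$. Obtain $\widehat\varphi$ from $\varphi$ by replacing each cumulative atom by $\mathbf G(z\le\theta)$, and $\kappa$ by the linear expression $\kappa(w)$. Proposition 5 gives item 1. ∎

*Upper bound in Corollary 9.* For $k=0$ and a given $\nu$, reachable states have polynomially many bits, and transitions can be checked in polynomial time. An accepting cycle in the product with the automaton for $\neg\widehat\varphi$ can therefore be searched for on the fly in polynomial space [15].

### B.5 Proof of Proposition 10

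Take a schedule for $w$ and delete its jump steps. A jump is the last step of its process and adds nothing to $N$. So what remains is a schedule, with final network $N=B\kappa(w)$.

The processes that had jumped now stand at locations with outgoing jumps. Their numbers in the roles are given by $\|\mathsf{out}(w)\|\ge\|e'\|$. We can therefore assign to each $\ell$ exactly $e'(\ell)$ of them, all from the role of $\ell$. The others take no further step.

Consider a process assigned to $\ell$. Since $\ell\in\mathsf{menu}(w)$, some jump from $\mathcal L^+$ to $\ell$ has a guard satisfied by a vector $W\le N$. The source of this jump is in the role of $\ell$. By (F2), the process has a jump $\rho$ with the same guard and target. By (F1), $U_\rho=\emptyset$.

Append $\rho$ to the path of this process. Its local steps satisfied condition (ii) of Proposition 6, and they still do because no cap has been added. The vector $W$ witnesses (ii) for the new step. Proposition 6 then gives received vectors for the whole path. Changing these vectors affects no other process, so we can do this for all assigned processes. ∎

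### B.6 Proof of Proposition 11

A lasso gives the run $w_0\cdots w_u(w_{u+1}\cdots w_v)^\omega$, which satisfies the clause.

Conversely, take a run that satisfies the clause, together with an accepting computation of the automaton. Let $q_r$ be the state after reading $w_r$. For $r\ge1$, give round $r$ the *color*
$$\chi_r=\Big(\mathsf{menu}(w_r),\ q_r,\ \big(\min\big(a_j,\ \textstyle\sum_{h\le r}c'_j\cdot\kappa(w_h)\big)\big)_j\Big).$$
There are at most $K$ colors.

*Closing a loop.* By (1), the vectors $\|\mathsf{out}(w_r)\|$ are nonincreasing. Each sum $\sum_r c_i\cdot\kappa(w_r)$ is finite. So from some round on, the following all hold:

- $\|\mathsf{out}(w_r)\|$ is constant;
- every term $c_i\cdot\kappa(w_r)$ is zero;
- every truncated sum in the color equals its $a_j$.

Beyond that round, choose $u<v$ with $\chi_u=\chi_v$ and $q_u$ accepting. The vector $e_{u+1}=\mathsf{out}(w_u)$ is supported on $\mathsf{menu}(w_u)=\mathsf{menu}(w_v)$, and $\|e_{u+1}\|=\|\mathsf{out}(w_v)\|$. By Proposition 10, we can redirect $w_v$ to $e_{u+1}$. This gives a lasso.

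*Shortening it.* Suppose $\chi_r=\chi_{r'}$, where $r<r'$ both lie in the block $[1,u]$ or both lie in the block $[u+1,v]$. By (1),
$$\operatorname{supp}\mathsf{out}(w_{r'})\subseteq\mathsf{menu}(w_{r'})=\mathsf{menu}(w_r),\qquad\|\mathsf{out}(w_{r'})\|\le\|\mathsf{out}(w_r)\|.$$
Redirect $w_r$ to $\mathsf{out}(w_{r'})$ and delete $w_{r+1},\dots,w_{r'}$.

The entry vector and the outgoing vector of each block are unchanged, so (L1) still holds. Since $\chi_r=\chi_{r'}$, the automaton computation and the truncated sums continue as before, and each block ends in the same color as before. This gives (L2) and the lower bounds in (L3). Deleting rounds preserves the upper bounds and the zero conditions in (L3), because the weights are nonnegative.

Repeat until the colors within each block are distinct. Then $u\le K$ and $v-u\le K$. ∎

## C Lower Bounds for Corollary 9 and Theorem 12

**The machine.** Consider a deterministic polynomial-space machine on a given input. We allow it to ask whether a number $d=1+\sum_i2^id_i$, whose bits $d_i$ are on its tape, divides a parameter $p$. Encode its configurations as strings $c\in\{0,1\}^s$, with $s$ polynomial and the first bit indicating acceptance. A halted configuration is its own successor.

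Each bit of the next configuration is given by a polynomial-size Boolean formula in $c$ and the answer to the query. To express that answer, use the linear constraints
$$p=z_*+\sum_i2^iz_i+z_{\rm rem},\qquad z_{\rm rem}<d,\qquad\bigwedge_i\big((d_i=1\wedge z_i=z_*)\vee(d_i=0\wedge z_i=0)\big).$$
They have a unique solution, all of whose values are at most $p$. In this solution, $z_{\rm rem}=0$ iff $d$ divides $p$.

We thus obtain polynomial-size linear formulas $F_{j,v}(c,p,z)$, with $z\in\mathbb N^q$, such that $\exists z\,F_{j,v}$ holds iff bit $j$ of the successor of $c$ is $v$.

**The template.** Besides $\mathsf{init}$ and $\mathsf{err}$, take locations $\mathsf{bit}_{j,v}$ for $1\le j\le s$ and $v\in\{0,1\}$, and locations $\mathsf{aux}_1,\dots,\mathsf{aux}_q$. Each of them broadcasts a message of the same name. Let $\mathsf{rc}$ be $n\ge s+qp$.

From $\mathsf{init}$ there are unguarded jumps to the auxiliary locations and to the bit locations of the initial configuration $c_0$. All bit and auxiliary locations have the same jumps:

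- to each auxiliary location, unguarded;
- to $\mathsf{err}$, with guard $\mathsf{bit}_{1,1}\ge1$;
- to each $\mathsf{bit}_{j,v}$, with guard
$$\bigwedge_i(\mathsf{bit}_{i,0}+\mathsf{bit}_{i,1}=1)\ \wedge\ F_{j,v}\big((\mathsf{bit}_{i,1})_i,\ p,\ (\mathsf{aux}_i)_i\big).$$

All rules have type $1$. The template is forgetful and satisfies Conditions 1–3.

Let $c_0,c_1,\dots$ be the computation of the machine for the given $p$. By induction, every occupied bit location in round $r+1$ agrees with $c_r$. Indeed, a received vector that satisfies the first conjunct of the last guard then spells $c_r$, so it enables only bits of $c_{r+1}$. Hence $\mathsf{err}$ is reachable only if the machine accepts.

Conversely, in every round keep one process on each correct bit location and $p$ processes on each auxiliary location. All required received vectors are then available. So $\mathsf{err}$ is reachable if the machine accepts.

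**PSPACE-hardness.** Use a machine that makes no queries, and fix $p=0$ and $n=s$. This completes the proof of Corollary 9.

**coNEXP-hardness.** Fix a language in NEXP and an input word. A deterministic polynomial-space machine with random access to an exponentially long bit string can check whether that string is the tableau of an accepting computation on the word.

Answer an access to bit $i$ by testing whether the $i$-th prime divides $p$. This prime has polynomially many bits and can be found by enumeration in polynomial space. Every $p$ determines a bit string, and every bit string is determined by some $p$, namely a product of primes.

Hence the word belongs to the language iff $\mathsf{Safe}$ fails for some admissible valuation. This completes the proof of Theorem 12. ∎
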